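\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\ord}{ord}

\newtheorem{letthm}{Theorem}
\renewcommand*{\theletthm}{\Alph{letthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{Quest}{Questions}
\numberwithin{equation}{section}

\title[Sequences of local intersection multiplicities]{On the sequences of local intersection multiplicities in holomorphic dynamics: a complete description}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly which sequences occur as local intersection multiplicities under iteration of a finite holomorphic germ. In particular, every sequence of at least linear growth occurs, term by term. Arbitrarily fast sequences can be prescribed with a derivative that has only two zero eigenvalues, while with one zero eigenvalue Arnold's conjectured exponential bound holds in every dimension.
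\end{abstract}

\maketitle

\section*{Introduction}

Consider a holomorphic germ $f\colon(\C^d,0)\to(\C^d,0)$ and two germs $V$, $W$ of analytic sets through the origin, with ideals $I_V$, $I_W$ in the local ring $\mc{O}$. This article is about the sequence
\[
\mu(n):=\dim_\C \mc{O}/(I_W+f^{n*}I_V)\in\{1,2,\ldots\}\cup\{\infty\},\qquad n\geq 0.
\]
When $f$ is finite (that is, finite-to-one near $0$) and $V$, $W$ are plane curves, or smooth germs of complementary dimension, $\mu(n)$ is the local intersection multiplicity $V\cdot f^n_*W$. For singular germs of complementary dimension it is an upper bound for that multiplicity.

Arnold \cite{Ar93} proved that if $f$ is invertible and all $\mu(n)$ are finite, then they are bounded. He conjectured an exponential bound for all finite germs \cite[problems 1994-49 and 1994-50]{Ar04}. Gignac \cite[Theorem A]{Gi} disproved the conjecture: for the map $(x^2-y^4,y^4)$ and any function $\nu\colon\N\to\mathbb{R}$, there are two curves for which $\mu(n)$ is always finite and exceeds $\nu(n)$ infinitely often. Arnold's theorem has been extended to various groups of invertible germs \cite{SY,Bi,Ri}. The invariant Cantor set of curves behind Gignac's example has been studied for a class of skew products in \cite{DFR}, and the growth of $\mu(n)$ for product polynomial maps in \cite{SaY}. To our knowledge, Gignac's lower bound along a subsequence has remained the strongest statement on how wild $\mu(n)$ can be.

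We replace this bound by an equality at every time, and we find all the sequences that can be prescribed in this way.

\begin{letthm}\label{thmA}
For a sequence $(a_n)_{n\geq0}$ in $\{1,2,\ldots\}\cup\{\infty\}$, the following are equivalent.
\begin{enumerate}
\item[1.] For some $d$, there are a finite germ $f$ of $(\C^d,0)$ and smooth germs $V$, $W$ of complementary dimension such that $\mu(n)=a_n$ for every $n\geq 0$.
\item[2.] The same holds with an arbitrary germ $f$ and arbitrary germs $V$, $W$.
\item[3.] There is an integer $p\geq1$ such that, along each residue class modulo $p$, either $a_n$ is eventually constant or $\liminf a_n/n>0$.
\end{enumerate}
\end{letthm}

Thus a sequence tending to infinity occurs if and only if it grows at least linearly. No monotonicity or other regularity is needed. Also, every subset of $\N$ is the set of times at which some $f^n(W)$ meets some $V$ in a non-isolated way.

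Above an explicit threshold the dimension can be fixed. One can even fix the map, as in Gignac's theorem.

\begin{letthm}\label{thmB}\
\begin{enumerate}
\item[1.] If $a_n\geq 18n+28$ for all $n\geq 0$, then there are a finite germ $f$ of $(\C^7,0)$ and smooth germs $V$, $W$ of dimensions $4$ and $3$ with $\mu(n)=a_n$ for all $n\geq 0$.
\item[2.] There are a finite germ $f$ of $(\C^8,0)$ and a smooth germ $V$ of dimension $5$ with the following property. If $a_n\geq 30(n+1)^{2+\sqrt n}$ for all $n\geq 0$, then there is a smooth germ $W$ of dimension $3$ with $\mu(n)=a_n$ for all $n\geq0$.
\end{enumerate}
In both cases $f$ has topological degree $4$, and $f'(0)$ has exactly two zero eigenvalues.
\end{letthm}

Eigenvalues are always counted with algebraic multiplicity. The number two is optimal.

\begin{letthm}\label{thmC}
Let $f$ be a finite germ of $(\C^d,0)$ of topological degree $e$, and assume that $f'(0)$ has at most one zero eigenvalue. For any $V$ and $W$ there is a constant $A$ such that $\mu(n)\leq Ae^n$ whenever $\mu(n)$ is finite.
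\end{letthm}

The bound is attained by $f(x,w)=(x,w^e)$, $V=\{w=0\}$, $W=\{w=x\}$. In the plane, an exponential bound under this hypothesis is known: see \cite[\S5]{Ar93}, and \cite[Remark 5.3]{Gi}, which rests on Ruggiero's analysis \cite{Ru} of the dynamics on the valuative tree. Our proof does not use that tree.

Unlike Gignac's map, our germs are not planar, and we do not obtain polynomial maps. Leaving the plane is unavoidable: we show in \S6 that a sequence such as $n!$ never occurs when $W$ is a curve.

Here is the idea of the construction. Five coordinates evolve linearly and act as a clock. Up to quadratic terms, two further coordinates obey a triangular linear recursion, whose output at time $n$ is a finite difference of order about $n/2$ of a function $h$ that we are free to choose. High differences kill polynomials of low degree, so a polynomial correction of $h$ made for the sake of time $n$ is forgotten at much later times. The quadratic terms, which are needed to make $f$ finite, spoil this cancellation. However, the recursion restarts at time $\lfloor n/2\rfloor$, and by then they are small enough to be absorbed by the next correction. Perturbing a system successively, one iterate at a time, is a familiar way to obtain fast growth in global dynamics; compare \cite{Ar90,Ko}.

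We set up the maps in \S1 and construct $h$ in \S2. Theorems \ref{thmA}, \ref{thmB} and \ref{thmC} are proved in \S3, \S4 and \S5. The necessity of condition 3 and the proof of Theorem \ref{thmC} build on the methods of Arnold \cite{Ar93} and Seigal--Yakovenko \cite{SY} for invertible germs.

\section{The construction of the maps $f_h$}

Fix $q\geq0$ and use coordinates $(t,u,v,x,c,y,z,w)$ on $\C^{7+q}$, where $y\in\C^q$. To a holomorphic germ $h(t,u,x,y)$ we attach the map
\[
f_h=\bigl(t,\ u,\ v,\ x+t,\ -c,\ y,\ \ z^2+t^{14}(x-u+2t)z,\ \ w^2+t^{14}(x-v)w+t^{14}hz\bigr).
\]
Its components generate the ideal $(t,u,v,x,c,y,z^2,w^2)$. Hence $f_h$ is finite of degree $4$, and $f_h'(0)$ has exactly two zero eigenvalues.

We write $\Delta$ for the open polydisc of radius $1/4$ in whichever variables are under discussion. Let $Q_0,Q_1,\ldots\in\C[u,y]$ be arbitrary polynomials. Choose $\varepsilon_0>0$ with $|\varepsilon_0Q_0|\leq1$ on $\Delta$, and set
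\begin{align*}
\widehat V&=\{u=x+t,\ \ 4v=2x-t+c\},\\
\widehat W&=\{x=0,\ \ c=t,\ \ z=t^{28},\ \ w=\varepsilon_0t^{28}Q_0(t,y)\}.
\end{align*}
Then $(t,u,v,y)$ are coordinates on $\widehat W$. After $n$ steps, a point of $\widehat W$ has $x=nt$ and $c=(-1)^nt$. So the two equations of $\widehat V$, pulled back by $f_h^n$, cut out in $\widehat W$ the smooth subscheme
\begin{equation}\label{Gamma}
\Gamma_n=\{u=(n+1)t,\ \ v=\lfloor n/2\rfloor t\}.
\end{equation}
It does not depend on $h$, and we use $(u,y)$ as coordinates on it. All our examples come from the following statement.

\begin{prop}\label{main}
There are constants $\varepsilon_1,\varepsilon_2,\ldots>0$ and a holomorphic germ $h$ such that
\[
(w\circ f_h^n)|_{\Gamma_n}=\varepsilon_nu^{18n+28}Q_n(u,y)\qquad\text{for all }n\geq0.
\]
\end{prop}

The case $n=0$ holds for every $h$, since $u=t$ on $\Gamma_0$. To treat $n\geq1$, put
\[
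j=\lfloor n/2\rfloor,\qquad M_n=n-1-j=\lceil n/2\rceil-1 .
\]
Assume that $h$ is holomorphic on $\Delta$ with $|h|\leq1/4$. Take a point of $\Gamma_n$ with $(u,y)\in\Delta$, so that $t=u/(n+1)$. For $0\leq k\leq n$, let $z_k$, $w_k$ be the last two coordinates of its $k$th iterate, and let $h_k=h(t,u,kt,y)$. These are holomorphic functions of $(u,y)\in\Delta$, and
\begin{equation}\label{rec}
z_{k+1}=\delta_kz_k+z_k^2,\qquad w_{k+1}=\sigma_kw_k+t^{14}h_kz_k+w_k^2,
\end{equation}
where $\delta_k=(k-n+1)t^{15}$ and $\sigma_k=(k-j)t^{15}$.

\begin{lem}\label{estimate}
In this situation the following hold.
\begin{enumerate}
\item[1.] We have $z_{n-1}=t^{15n+13}U_n$, where $U_n$ is holomorphic, independent of $h$, and satisfies $|U_n|\geq2^{1-n}$.
\item[2.] If $k\mapsto h_k$ is a polynomial of degree less than $M_n$ (the zero polynomial when $M_n=0$), then $|w_n|\leq2|t|^{21n+35}$.
\end{enumerate}
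\end{lem}

\begin{proof}
Let $\theta=|t|^{14}$. Since $(n+1)|t|<1/4$, the three coefficients $\delta_k$, $\sigma_k$, $t^{14}h_k$ have modulus at most $\theta/4$ for $k<n$. Also $|z_0|,|w_0|\leq\theta^2$. By (\ref{rec}) and induction,
\begin{equation}\label{small}
|z_k|,\ |w_k|\leq\theta^{k+2}.
\end{equation}
For $k\leq n-2$, write $z_{k+1}=t^{15}z_k\,(k-n+1+z_k/t^{15})$. The last factor is holomorphic and has modulus at least $1-|t|^{13}\geq 1/2$. As $z_0=t^{28}$, this proves 1.

To prove 2, we drop the quadratic terms from time $j$ on. That is, we define $Z_j=z_j$, $Y_j=w_j$ and
\[
Z_{k+1}=\delta_kZ_k,\qquad Y_{k+1}=\sigma_kY_k+t^{14}h_kZ_k\qquad(j\leq k<n).
\]
Write $M=M_n$. We have $\sigma_{j+l}=lt^{15}$ and $\delta_{j+l}=(l-M)t^{15}$. In particular $\sigma_j=0$, so $Y_j$ does not contribute to $Y_n$, and
\begin{align*}
Y_n&=t^{14}Z_j\sum_{i=0}^{M}h_{j+i}\prod_{l=0}^{i-1}\delta_{j+l}\prod_{l=i+1}^{M}\sigma_{j+l}\\
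&=M!\,t^{15M+14}Z_j\sum_{i=0}^M(-1)^i\binom{M}{i}h_{j+i}.
\end{align*}
Up to sign, the last sum is an $M$th finite difference. Our hypothesis therefore gives $Y_n=0$.

Now let $E_k=\max\{|z_k-Z_k|,|w_k-Y_k|\}$. Then $E_j=0$, and (\ref{rec}) and (\ref{small}) give
\[
E_{k+1}\leq\tfrac12\theta E_k+\theta^{2k+4}.
\]
By induction, $E_k\leq2\theta^{k+j+3}$ for $j\leq k\leq n$. Since $j\geq(n-1)/2$, we conclude that $|w_n|\leq E_n\leq2|t|^{21n+35}$.
\end{proof}

\section{The choice of $h$ and its analyticity}

For $n\geq1$, consider the polynomial
\[
P_n(t,u,x)=\prod_{k=0}^{n-2}(x-kt)\prod_{\substack{1\leq m\leq 2n\\ m\neq n}}\bigl(u-(m+1)t\bigr),
\]
which is homogeneous of degree $3n-2$. We will use four of its properties.
\begin{enumerate}
\item[(a)] If $1\leq m\leq2n$ and $m\neq n$, then $P_n$ vanishes identically on $\{u=(m+1)t\}$.
\item[(b)] If $m>2n$, then $\deg_xP_n=n-1<M_m$.
\item[(c)] On $\{u=(n+1)t\}$, it vanishes at $x=kt$ for $0\leq k\leq n-2$. Its value at $x=(n-1)t$ is $\kappa_nt^{3n-2}$, where $\kappa_n$ is a nonzero integer.
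\item[(d)] On $\Delta$ we have $|P_n|\leq(n+1)^{3n}$, since each factor has modulus at most $n+1$.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{main}]
We look for $h$ in the form $h=\sum_{n\geq1}b_n(u,y)P_n(t,u,x)$, where the $b_n$ are holomorphic on $\Delta$ and
\begin{equation}\label{bn}
|b_n|\leq2^{-n-2}(n+1)^{-3n}.
\end{equation}
By (d), such a series converges uniformly on $\Delta$. Its sum and all its partial sums are bounded by $1/4$.

Suppose that $b_1,\ldots,b_{n-1}$ have been chosen. Let $h^\circ=\sum_{i<n}b_iP_i$, and let $w_n^\circ$ be the function $w_n$ on $\Gamma_n$ computed with $h^\circ$ in place of $h$. Consider a term $b_iP_i$ of $h^\circ$ along an orbit starting on $\Gamma_n$. If $n\leq2i$, it vanishes by (a). If $n>2i$, it is a polynomial in the time $k$ of degree less than $M_n$, by (b) and because $t$, $u$, $y$ are constant along the orbit. Lemma \ref{estimate} thus gives
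\begin{equation}\label{err}
|w_n^\circ|\leq2|t|^{21n+35}.
\end{equation}

We next compare $w_n^\circ$ with the function $w_n$ computed with the full series $h$, for any choice of $b_n,b_{n+1},\ldots$ satisfying (\ref{bn}). By (a), the terms with index $i>n$ vanish along the orbits starting on $\Gamma_n$. By (c), the term $b_nP_n$ changes none of $h_0,\ldots,h_{n-2}$, and it adds $\kappa_nt^{3n-2}b_n$ to $h_{n-1}$. Only the last step of (\ref{rec}) is affected. Hence we have the exact formula
\[
w_n=w_n^\circ+t^{14}z_{n-1}\,\kappa_nt^{3n-2}b_n=w_n^\circ+\kappa_nU_nt^{18n+25}b_n .
\]
The required identity on $\Gamma_n$ therefore holds if we set
\[
b_n=\varepsilon_n\,\frac{u^{18n+28}Q_n(u,y)}{\kappa_nU_nt^{18n+25}}-\frac{w_n^\circ}{\kappa_nU_nt^{18n+25}},\qquad\text{where }t=\frac{u}{n+1}.
\]
The first fraction is holomorphic and bounded on $\Delta$. By (\ref{err}) and Lemma \ref{estimate}, the second has modulus at most
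\[
2^n|t|^{3n+10}\leq2^{-5n-20}(n+1)^{-3n},
\]
so it too extends holomorphically across $u=0$. Thus (\ref{bn}) holds for $\varepsilon_n>0$ small enough, and the induction continues.
\end{proof}

\section{Normal forms and the proof of Theorem A}

Clearly 1 implies 2. We first show that 3 implies 1. Throughout, a power with exponent $\infty$ is understood to be $0$.

\begin{proof}[Proof that $3$ implies $1$]
Since all $a_n\geq 1$, there is $\kappa>0$ such that $a_n\geq\kappa n$ on every class along which $\liminf a_n/n>0$. After replacing $p$ by a large multiple, each $i\in\{0,\ldots,p-1\}$ is therefore of one of two types:
\begin{enumerate}
\item[I.] $a_{pm+i}$ takes the same finite value for all $m\geq1$;
\item[II.] $a_{pm+i}\geq18m+29$ for all $m\geq1$.
\end{enumerate}
Apply Proposition \ref{main} with $y=(y_0,\ldots,y_{p-1})$, with $Q_0=0$, and with
\[
Q_m=\sum_{i\text{ of type II}}y_i\,u^{a_{pm+i}-18m-29}\qquad(m\geq1).
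\]
Let $G$ be the product of the resulting map $f_h$ with the map $(\alpha,\beta,\gamma)\mapsto(\alpha,\beta,\gamma^2-\beta\gamma)$ of $\C^3$. It is finite and preserves $t$, so we may write $G(t,\zeta)=(t,G_t(\zeta))$. Put $\psi=w+\alpha+\gamma$.

Define $W_i\subset\widehat W\times\C^3$ by the equations
\[
y_i=t,\qquad y_l=0\ \ (l\neq i),\qquad
\alpha=\begin{cases}t^{a_{p+i}}&\text{in type I},\\0&\text{in type II},\end{cases}
\qquad\beta=\gamma=t^{a_i}-\alpha .
\]
This is a smooth germ with coordinates $(t,u,v)$. We claim that, on the curve in $W_i$ given by $u=(m+1)t$ and $v=\lfloor m/2\rfloor t$,
\begin{equation}\label{order}
\ord_t(\psi\circ G^m)=a_{pm+i}\qquad\text{for all }m\geq0.
\end{equation}
For $m=0$ we have $w=0$ and $\psi=t^{a_i}$. For $m\geq1$ we have $\gamma\circ G^m=0$. So $\psi\circ G^m$ equals $t^{a_{p+i}}$ in type I, and $\varepsilon_m\,t\,u^{a_{pm+i}-1}$ in type II. This proves (\ref{order}).

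It remains to interleave these $p$ sequences. The germ
\[
f(t,\zeta_0,\ldots,\zeta_{p-1})=(t,\zeta_1,\ldots,\zeta_{p-1},G_t(\zeta_0))
\]
is finite, and for $0\leq i<p$,
\[
f^{pm+i}=\bigl(t,\ G_t^m(\zeta_i),\ldots,G_t^m(\zeta_{p-1}),\ G_t^{m+1}(\zeta_0),\ldots,G_t^{m+1}(\zeta_{i-1})\bigr).
\]
Let $W$ be defined by the conditions $(t,\zeta_i)\in W_i$ for all $i$. It is smooth of dimension $2p+1$. Let $V$ be defined by $\psi(\zeta_0)=0$ together with the two equations of $\widehat V$ on each $(t,\zeta_i)$. It is a linear subspace of codimension $2p+1$.

Pull back the equations of $V$ to $W$ by $f^{pm+i}$. By (\ref{Gamma}), $2p$ of them express the coordinates $u$, $v$ of each block as multiples of $t$, and so cut out a smooth curve with coordinate $t$. On this curve the remaining equation is $\psi(G_t^m(\zeta_i))$. By (\ref{order}), $\mu(pm+i)=a_{pm+i}$.
\end{proof}

For the remaining implication, and again in \S5, we need a formal normal form. Let $f$ be any germ, and let $r$ be the number of zero eigenvalues of $f'(0)$. We pass to the completion of $\mc{O}$, which does not change $\mu(n)$, and write $\mf{m}$ for its maximal ideal.

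\begin{lem}\label{normal}
There are formal coordinates $(x,w)\in\C^{d-r}\times\C^r$ in which
\[
f(x,w)=(g(x),\phi(x,w)),\qquad g\text{ invertible},\qquad\phi(x,0)=0.
\]
Write $f^n=(g^n(x),w_n)$. If $r\geq1$, the components of $w_n$ lie in $\mf{m}^{\lfloor n/r\rfloor+1}$. Moreover, let $\lambda_1,\ldots,\lambda_{d-r}$ be the nonzero eigenvalues of $f'(0)$, and put $\tau_n=(n,\lambda_1^n,\ldots,\lambda_{d-r}^n)$. Then there is a tuple $\Phi(\tau,x)$ of power series in $x$ without constant term, with coefficients polynomial in $\tau$, such that $g^n(x)=\Phi(\tau_n,x)$ for all $n\geq0$.
\end{lem}

\begin{proof}
The first assertion is the Poincar\'e--Dulac normal form, which does not require invertibility. Put $L=f'(0)$ in Jordan form, with eigenvalues $\lambda_1,\ldots,\lambda_d$. Conjugating by $\mathrm{id}+H$, with $H$ homogeneous, changes the terms of the same degree by $\pm(H\circ L-L\circ H)$. So we can remove from the $i$th component of $f$ every monomial whose multi-exponent $\alpha$ satisfies $\lambda^\alpha\neq\lambda_i$. Now $\lambda^\alpha=0$ exactly when the monomial involves $w$, and the stated form follows.

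The action of $f^*$ on $(w)/\mf{m}(w)$ is nilpotent, and this space has dimension $r$. Hence $f^{r*}(w)\subseteq\mf{m}(w)$, which gives the second assertion.

Finally, the eigenvalues of $g^*$ on each space of jets are monomials in $\lambda_1,\ldots,\lambda_{d-r}$, and so are nonzero. By the Jordan decomposition, each Taylor coefficient of $g^n$ is a polynomial in $\tau_n$.
\end{proof}

We will use the Skolem--Mahler--Lech theorem \cite{Le} in the following form: for any complex polynomial $P$, the set $\{n\geq0:P(\tau_n)=0\}$ is eventually periodic. The next proposition shows that 2 implies 3, and so finishes the proof of Theorem \ref{thmA}.

\begin{prop}\label{necessity}
If $r=0$, then $\mu(n)$ is eventually periodic. If $r\geq1$, there is $p\geq1$ such that, along each residue class modulo $p$, either $\mu(n)$ is eventually constant or $\mu(n)>n/r$ for all large $n$.
\end{prop}

\begin{proof}
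For an ideal $\mf{a}$, write $\ell(\mf{a})$ for its colength. For every $K\geq1$,
\begin{equation}\label{jet}
\min\{K,\ell(\mf{a})\}=\min\{K,\ell(\mf{a}+\mf{m}^K)\}.
\end{equation}
Indeed, if $\ell(\mf{a}+\mf{m}^K)<K$, then $\mf{a}+\mf{m}^i=\mf{a}+\mf{m}^{i+1}$ for some $i<K$. Nakayama's lemma then gives $\mf{m}^i\subseteq\mf{a}$.

Let $\mf{a}_\tau$ be generated by $I_W$ and the series $F(\Phi(\tau,x),0)$, for $F\in I_V$. By (\ref{jet}), the condition $\ell(\mf{a}_\tau)\geq K$ is a rank condition on a matrix whose entries are polynomials in $\tau$. These conditions define a decreasing sequence of algebraic sets, which stabilizes. So $\mu_0(n):=\ell(\mf{a}_{\tau_n})$ depends only on which of finitely many algebraic sets contain $\tau_n$. By the Skolem--Mahler--Lech theorem, $\mu_0$ is eventually periodic.

If $r=0$, then $\mu=\mu_0$. Otherwise, put $K=\lfloor n/r\rfloor+1$. By Lemma \ref{normal}, the ideals $I_W+f^{n*}I_V$ and $\mf{a}_{\tau_n}$ agree modulo $\mf{m}^K$. Hence $\min\{K,\mu(n)\}=\min\{K,\mu_0(n)\}$. On a class where $\mu_0$ is eventually a finite constant, so is $\mu$. On a class where $\mu_0$ is eventually infinite, $\mu(n)\geq K>n/r$ for large $n$.
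\end{proof}

\section{Interpolation and the proof of Theorem B}

In both parts we take $f=f_h$ and $V=\widehat V\cap\{w=0\}$.

\begin{proof}[Proof of part 1]
Apply Proposition \ref{main} with $q=0$ and $Q_n=u^{a_n-18n-28}$, and let $W=\widehat W$. Then $\mu(n)$ is the order of $w\circ f^n$ on the smooth curve $\Gamma_n$, which is $a_n$.
\end{proof}

For part 2 we take $q=1$ and $W=\widehat W\cap\{y=\varphi(t,u)\}$, so that the sequence is encoded in $\varphi$. We need to prescribe the behavior of $\varphi$ on each line $L_n=\{u=(n+1)t\}$, although its jets on these lines are not independent. The point is that only finitely many low-order jets will arise on $L_n$, and $Q_n$ can anticipate all of them.

\begin{proof}[Proof of part 2]
For $0\leq i\leq k$, fix a nonzero constant multiple $\Lambda_{i,k}$ of
\[
\prod_{\substack{0\leq l\leq k\\ l\neq i}}\bigl(u-(l+1)t\bigr)
\]
that is bounded by $2^{-i}$ on the unit bidisc. Its restriction to $L_n$ is a multiple of $u^k$. This multiple is nonzero if $n=i$, and it is zero if $n\leq k$ and $n\neq i$. Put $\Lambda_{i,\infty}=0$.

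Call a sequence $(k_i)_{i\geq0}$ in $\N\cup\{\infty\}$ \emph{admissible} if $k_i\geq(i+1)^2$ for all $i$. For such a sequence, the series $\varphi=\sum_i\Lambda_{i,k_i}$ converges on the unit bidisc and vanishes at $0$. Moreover,
\begin{equation}\label{restr}
\varphi|_{L_n}=\pi_n(u)+\gamma_nu^{k_n},\qquad\text{where }\ \pi_n=\sum_{i\,:\,k_i<n}\Lambda_{i,k_i}|_{L_n}\ \text{ and }\ \gamma_n\neq0.
\end{equation}
The polynomial $\pi_n$ has degree less than $n$ and depends only on $k_0,\ldots,k_{n-1}$.

Let $\mc{F}_n$ be the set of all polynomials $\pi_n$ arising from admissible sequences. At most $\sqrt n$ indices $i$ can satisfy $k_i<n$, and each contributes to $\pi_n$ in at most $n$ ways, counting the zero contribution. So $\#\mc{F}_n\leq(n+1)^{\sqrt n}$. Let $f=f_h$ be given by Proposition \ref{main} for the polynomials
\[
Q_n(u,y)=\prod_{\pi\in\mc{F}_n}\bigl(y-\pi(u)\bigr).
\]
Neither $f$ nor $V$ depends on the sequence $(k_i)$.

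Given an admissible sequence, let $W=\widehat W\cap\{y=\varphi(t,u)\}$. By Proposition \ref{main}, by (\ref{restr}), and because $k_n\geq n$,
\[
\mu(n)=18n+28+k_n+s_n,\qquad\text{where }\ s_n=\sum_{\pi\in\mc{F}_n\smallsetminus\{\pi_n\}}\ord_u(\pi_n-\pi).
\]
The integer $s_n$ depends only on $k_0,\ldots,k_{n-1}$, and $s_n\leq(n+1)^{1+\sqrt n}$. We may therefore define recursively
\[
k_n=a_n-18n-28-s_n.
\]
The hypothesis $a_n\geq30(n+1)^{2+\sqrt n}$ guarantees $k_n\geq(n+1)^2$. The resulting sequence is admissible, and it gives $\mu(n)=a_n$ for all $n$.
\end{proof}

\section{Families of curves and the proof of Theorem C}

Let $S=\C[[s_1,\ldots,s_N]]$, with maximal ideal $\mf{n}$. Let $F=(F_1,\ldots,F_q)$ and $\varphi$ be power series in $s$ whose coefficients are polynomials in $\tau\in\C^l$. Assume that the $F_i$ have no constant term, and put $R_\tau=S/(F(\tau))$.

Suppose that $\dim R_\tau\leq1$. The order of vanishing along a one-dimensional component of $R_\tau$ gives a semivaluation $\nu$ on $S$, which we normalize by $\nu(\mf{n})=1$. We call these semivaluations the \emph{branches} of $R_\tau$.

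\begin{lem}\label{uniform}
There is a constant $C$ such that the following hold for every $\tau$ with $\dim R_\tau\leq1$.
\begin{enumerate}
\item[1.] For every branch $\nu$, either $\nu(\varphi(\tau))\leq C$ or $\nu(\varphi(\tau))=\infty$.
\item[2.] For every $\psi\in S$, we have $\dim_\C R_\tau/(\psi)\leq C(1+\max_\nu\nu(\psi))$. The maximum is over the branches, and is $0$ if there are none.
\end{enumerate}
\end{lem}

\begin{proof}
By Noetherian induction, it suffices to show that every irreducible subvariety $X\subseteq\C^l$ has a nonempty Zariski open subset on which such a constant exists. We may assume that $\dim R_{\tau_0}\leq1$ for some $\tau_0\in X$. After a linear change of coordinates, $R_{\tau_0}/(s_1)$ has finite length $k$.

By upper semicontinuity, the colength of $(F,s_1)+\mf{n}^{k+1}$ at the generic point of $X$ is at most $k$. Hence $\mf{n}^k\subseteq(F,s_1)+\mf{n}^{k+1}$ over the function field of $X$. This inclusion amounts to finitely many linear equations. It therefore holds over the coordinate ring $B$ of a nonempty affine open subset, by which we replace $X$. By Nakayama's lemma, $\mf{n}^k\subseteq(F,s_1)$ in $B[[s]]$. It follows that $R=B[[s]]/(F)$ is a finite module over $B[[s_1]]$. It also follows that $1\leq\nu(s_1)\leq k$ for every branch of every $R_\tau$ with $\tau\in X$.

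Choose a monic equation for $\varphi\in R$ over $B[[s_1]]$. Choose also a presentation matrix of the $B[[s_1]]$-module $R$, and a nonzero minor of this matrix of largest size. The equation and the presentation specialize to $R_\tau$. Shrink $X$ so that this minor, and each nonzero coefficient of the equation, has an order in $s_1$ that does not depend on $\tau\in X$.

Suppose that $\nu(\varphi(\tau))$ is finite. Dividing the equation by the largest possible power of $\varphi$, we see that $\nu(\varphi(\tau))$ is at most the value of $\nu$ on the last nonzero coefficient. That value is bounded, which proves 1.

As a $\C[[s_1]]$-module, $R_\tau$ has bounded rank. Its torsion submodule $T$ has length at most the order of the chosen minor. Moreover,
\[
\dim_\C R_\tau/(\psi)\leq\dim_\C T+\ord_{s_1}\det\bigl(\psi\text{ acting on }R_\tau/T\bigr).
\]
Over the field of Puiseux series in $s_1$, the eigenvalues of $\psi$ are its values along Puiseux parametrizations of the branches. Their orders are the numbers $\nu(\psi)/\nu(s_1)\leq\nu(\psi)$. This proves 2.
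\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
The invertible case, which is Arnold's theorem, is contained in Proposition \ref{necessity}. So let $r=1$. In the coordinates of Lemma \ref{normal},
\[
f(x,w)=\Bigl(g(x),\ \sum_{j\geq1}\eta_j(x)w^j\Bigr),
\]
where $\eta_j(0)=0$ for $j<e$, $\eta_e(0)\neq0$, and $e\geq2$. Introduce one more variable $w'$, and set
\[
R_n=\C[[x,w,w']]\big/\bigl(I_W(x,w)+I_V(g^n(x),w')\bigr).
\]
Then $\mu(n)=\dim_\C R_n/(w'-w_n)$. We consider only those $n$ for which $\mu(n)$ is finite. For them, $\dim R_n\leq1$ by Krull's principal ideal theorem.

Since $g^n=\Phi(\tau_n,\cdot)$, the rings $R_n$ belong to a single family of the kind treated in Lemma \ref{uniform}. Add a second parameter $\tau'$, and apply the lemma to $w'$ and to $\eta_j(\Phi(\tau',x))$ for $1\leq j\leq e$. We obtain an integer $C_0\geq 1$ such that, for all $n$, all $k\geq 0$ and every branch $\nu$ of $R_n$, each of the numbers
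\[
\nu(w'),\quad\nu\bigl(\eta_1(g^k(x))\bigr),\quad\ldots,\quad\nu\bigl(\eta_e(g^k(x))\bigr)
\]
is either infinite or at most $C_0$. Put $k_0=C_0$, and apply the lemma once more, to the fixed series $w_{k_0}$. This gives $C_1$ such that $\nu(w_{k_0})$ is either infinite or at most $C_1$.

Let $n\geq k_0$, and let $\nu$ be a branch of $R_n$. By Lemma \ref{normal}, $\nu(w_k)\geq k+1>C_0$ for $k\geq k_0$. We claim that
\begin{equation}\label{wn}
\nu(w_n)=\infty\qquad\text{or}\qquad\nu(w_n)\leq(C_0+C_1)e^n.
\end{equation}
Suppose that $\nu(w_n)$ is finite. Then so is $\nu(w_k)$ for each $k\leq n$, because $w_k$ divides $w_n$. For $k_0\leq k<n$, consider the expansion
\[
w_{k+1}=\sum_{j\geq1}\eta_j(g^k(x))\,w_k^j .
\]
Let $j$ be the least index for which $\nu(\eta_j(g^k(x)))$ is finite. Then $j\leq e$, since $\eta_e$ is a unit. The $j$th term has value at most $C_0+j\nu(w_k)$. The sum of the later terms has value at least $(j+1)\nu(w_k)$, which is strictly larger. So no cancellation occurs, and $\nu(w_{k+1})\leq C_0+e\,\nu(w_k)$. As $e\geq 2$, this gives $\nu(w_{k+1})+C_0\leq e(\nu(w_k)+C_0)$, and (\ref{wn}) follows.

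The number $\nu(w'-w_n)$ is finite, because $\mu(n)$ is. If $\nu(w')$ is finite, then $\nu(w')\leq C_0<\nu(w_n)$, and so $\nu(w'-w_n)\leq C_0$. Otherwise $\nu(w'-w_n)=\nu(w_n)$, which is at most $(C_0+C_1)e^n$ by (\ref{wn}). Part 2 of Lemma \ref{uniform}, applied to $\psi=w'-w_n$, now gives $\mu(n)\leq Ae^n$ for $n\geq k_0$. The finitely many smaller $n$ are covered by enlarging $A$.
\end{proof}

\section{An obstruction for curves}

We end by showing that Theorem \ref{thmB} has no analogue in the plane, nor in any dimension when $W$ is a curve.

\begin{prop}\label{curves}
Let $f$ be finite, let $W$ be a curve, and assume that all $\mu(n)$ are finite. Then $\mu(n+1)/\mu(n)$ does not tend to infinity.
\end{prop}

\begin{proof}
Suppose that it does. Let $\gamma_1,\ldots,\gamma_q$ be normalizations of the branches of $W$. Then $\mu(n)$ differs from $\sum_i\ord(\gamma_i^*f^{n*}I_V)$ by at most the $\delta$-invariant of $W$. Replace $f$ by the finite germ $f\times\cdots\times f$ of $(\C^d)^q$, and let $\gamma=(\gamma_1,\ldots,\gamma_q)$.

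For an ideal $\mf{a}$, put $o_n(\mf{a})=\ord(\gamma^*f^{n*}\mf{a})$. Call a proper ideal $\mf{a}$ \emph{fast} if all $o_n(\mf{a})$ are finite and $o_{n+1}(\mf{a})/o_n(\mf{a})\to\infty$. The product of the $q$ pullbacks of $I_V$ is fast. So there is a maximal fast ideal $\mf{a}$; let $Z$ be its zero set.

Let $\mf{b}=(f^*\mf{a}:\mf{a}^N)$, with $N$ so large that the zero set of $\mf{b}$ is the union of the components of $f^{-1}(Z)$ not contained in $Z$. Since $\mf{b}\mf{a}^N\subseteq f^*\mf{a}$, for large $n$ we have
\[
o_n(\mf{b})\geq o_{n+1}(\mf{a})-No_n(\mf{a})\geq o_n(\mf{a}).
\]
Thus $\mf{a}+\mf{b}$ is fast, and $\mf{b}\subseteq\mf{a}$ by maximality. A component of $Z$ of largest dimension then lies in a component of $f^{-1}(Z)$ that is not contained in $Z$. This is impossible, because $f$ is finite and so $\dim f^{-1}(Z)\leq\dim Z$.
\end{proof}

The least dimension in which all sufficiently fast sequences occur therefore lies between $3$ and $7$. We leave the following open.

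\begin{Quest}
What is this least dimension? Can the germ in part 2 of Theorem \ref{thmB} be chosen polynomial, or superattracting, at the cost of a larger dimension and threshold?
\end{Quest}

\end{document}
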